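\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\hw}{\textup{hw}}
\newcommand{\ghw}{\textup{ghw}}
\newcommand{\LOGCFL}{\textup{LOGCFL}}
\newcommand{\XALP}{\textup{XALP}}
\newcommand{\XNLP}{\textup{XNLP}}
\newcommand{\W}[1]{\textup{W}[#1]}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\pprob}[4]{\begin{center}\fbox{\parbox{12.5cm}{\textsc{#1}\\
\begin{tabular}[t]{rp{9.6cm}}\textit{Input:}&#2.\\
\textit{Parameter:}&#3.\\\textit{Problem:}&#4.\end{tabular}}}\end{center}}

\title{The Exact Complexity of Hypertree Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

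\begin{document}
\maketitle

\begin{abstract}
Conjunctive queries of bounded hypertree width can be recognised and evaluated
in polynomial time. Gottlob, Leone, and Scarcello placed both tasks in \LOGCFL\
and proved that evaluation is complete for this class. Recognition was later
shown to be $\W2$-hard when parameterized by the width, but its exact complexity
has remained open in both settings.

We prove that deciding whether a hypergraph has hypertree width at most $w$ is
\LOGCFL-complete for every fixed $w\ge2$, and \XALP-complete when $w$ is the
parameter. In particular, the problem is $\W t$-hard for all $t$, and deciding
whether a decomposition exists is exactly as hard as evaluating a query along a
given one.

For $w\ge3$, the lower bounds extend to every width measure that lies between
generalised hypertree width and hypertree width.
\end{abstract}

\section{Introduction}
Many algorithms for database queries and constraint satisfaction work in two
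phases. They first compute a tree-like decomposition of the query and then
evaluate the query by dynamic programming along the tree. For tree width, the
first phase is the cheaper one. Decompositions of any fixed width can be found
in linear time \cite{bod96} and in logarithmic space \cite{ejt10}, whereas
evaluation is \LOGCFL-complete already for acyclic queries \cite{gls01}. Tree
width is of little use, however, for queries with relations of large arity.
For these, Gottlob, Leone, and Scarcello \cite{gls02} introduced
\emph{hypertree width}, which measures a bag of a decomposition by the number of
atoms needed to cover it. In this paper we determine the cost of the first phase
for hypertree width.

Let us review what is known. The definition of a hypertree decomposition
contains a technical requirement called the \emph{special condition}. Without it
one obtains \emph{generalised hypertree width}, for which recognition is
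NP-complete at width $3$ \cite{gms09} and even at width $2$ \cite{glpr21}. With
it, recognition is in \LOGCFL\ for every fixed width \cite{gls02}. Width $1$
means acyclicity and can be recognised in logarithmic space \cite{gls01,rei08}.
Scarcello, Greco, and Leone \cite{sgl07} proved \LOGCFL-completeness for a
weighted variant, which asks for a decomposition of small cost. To our
knowledge, the original problem was not known to be \LOGCFL-hard for any width.
For the parameterized problem, Gottlob, Grohe, Musliu, Samer, and Scarcello
\cite{ggmss05} proved $\W2$-hardness by a reduction from set cover. This explains
why the exponent of the known algorithms grows with the width, but it does not
locate the problem.

We close both gaps. Recognition is \LOGCFL-complete for every fixed width
$w\ge2$, and the parameterized problem is complete for \XALP, the parameterized
counterpart of \LOGCFL\ introduced by Bodlaender, Groenland, Jacob, Pilipczuk,
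and Pilipczuk \cite{bgjpp22}. So for hypertree width the two phases have the same
complexity. It follows that the problem is hard for every level of the
W-hierarchy. Under a conjecture of Pilipczuk and Wrochna \cite{pw18}, it also
follows that an algorithm running in polynomial time for each width must use
memory whose exponent grows with the width.

Our proofs have two parts. The first is a normalisation lemma, which lets us
dictate which combinations of edges may cover a bag. As in \cite{ggmss05}, a set
cover instance does this work, but we force it into all bags at once. The second
part has to make a choice made in one bag binding for the next. We do this in two
ways. The first uses the special condition as a memory: an edge that reaches into
the part of the hypergraph that is still to be decomposed leaves a vertex there
which must stay covered. This works at width $2$. The second encodes assignments
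as triangulations of a polygon. It needs width $3$, but does not rely on the
special condition, and so it also applies to the tractable relaxations of
hypertree width proposed in \cite{gms09,lopsg25}.

\section{Preliminaries}
We write $[k]$ for $\{1,\ldots,k\}$ and $n$ for the length of the input.

\subsection{Complexity classes}
\LOGCFL\ is the class of problems that are logspace reducible to a context-free
language. It contains NL and is contained in P. A parameterized problem is in
\XALP\ if, for some computable $f$, it is accepted by an alternating Turing
machine in space $f(k)\log n$ with computation trees of size $f(k)\,n^{O(1)}$,
where $k$ is the parameter \cite{bgjpp22}. Without universal states one obtains
the subclass \XNLP. Problems that are hard for \XNLP\ are $\W t$-hard for all $t$
\cite{bgns21}.

All reductions that we construct run in space $O(\log n)$ and increase the
parameter by at most a constant factor. They therefore transfer hardness for both
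\LOGCFL\ and \XALP. We start from the following two results.

\begin{fact}[Venkateswaran \cite{ven91}]\label{fact:sac}
Every problem in \LOGCFL\ is decided by a logspace-uniform family of circuits of
polynomial size and logarithmic depth that are built from input literals, binary
conjunctions, and disjunctions of arbitrary fan-in.
\end{fact}

\begin{fact}[Bodlaender et al.\ \cite{bgjpp22}]\label{fact:tcmc}
The following problem is \XALP-complete.
\pprob{Tree-Chained Multicolour Clique}{A binary tree $T$, a number $k$, and a
graph whose vertices are partitioned into sets $V_{t,j}$ for $t\in T$ and
$j\in[k]$}{$k$}{Decide whether one can pick a vertex from each $V_{t,j}$ so that
any two vertices picked for equal or adjacent nodes of $T$ are adjacent}
\end{fact}

\subsection{Hypertree decompositions}
Hypergraphs $H=(V,E)$ are nonempty and have no isolated vertices. Two vertices
are \emph{adjacent} if some edge contains both. Cliques, connected sets, and
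components refer to this relation. The \emph{boundary} $\partial C$ of a set
$C\subseteq V$ consists of the vertices outside $C$ that have a neighbour in $C$.

A \emph{tree decomposition} of $H$ is a tree with a \emph{bag} $B_t\subseteq V$
at each node $t$, such that every edge is contained in a bag and the nodes whose
bags contain any given vertex form a subtree. Every clique is then contained in
a bag. A \emph{generalised hypertree decomposition} has in addition sets
$\lambda_t\subseteq E$ with $B_t\subseteq\bigcup\lambda_t$, and its \emph{width}
is $\max_t|\lambda_t|$. It is a \emph{hypertree decomposition} if the tree is
rooted and the \emph{special condition} holds:
\[
B_s\cap\bigcup\lambda_t\subseteq B_t\qquad\text{whenever $s$ is a descendant of $t$.}
\]
The minimum widths are denoted by $\ghw(H)$ and $\hw(H)$, so $\ghw(H)\le\hw(H)$.
\pprob{$p$-Hypertree-Width}{A hypergraph $H$ and a number $w$}{$w$}{Decide
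whether $\hw(H)\le w$}

We shall mostly use a recursive description of hypertree width. Fix $w$. A
\emph{move} at a nonempty set $C\subseteq V$ is a set $S$ of at most $w$ edges
with
\[
\partial C\subseteq\bigcup S\qquad\text{and}\qquad C\cap\bigcup S\ne\emptyset.
\]
The move \emph{leaves} the components of $C\setminus\bigcup S$. By induction on
$|C|$, we call $C$ \emph{winning} if some move at $C$ leaves only winning sets.
In particular, $C$ is winning if some move leaves nothing.

\begin{fact}[Gottlob, Leone, and Scarcello \cite{gls02}]\label{fact:game}
$\hw(H)\le w$ if and only if $V$ is winning.
\end{fact}

This is the correctness theorem for their algorithm \emph{k-decomp}. The
recursion corresponds to the monotone robber and marshals game of \cite{gls03}.

\subsection{Conjunctive queries}
A \emph{conjunctive query} $\varphi$ is an existentially quantified conjunction
of relational atoms, without free variables. We write $\A\models\varphi$ if it
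holds in the finite structure $\A$. The vertices of the hypergraph of $\varphi$
are its variables, and each atom contributes the set of its variables as an edge.

\section{Normalisation}
Our reductions lead from query evaluation to hypertree width. In this section we
bring each of the two problems into a convenient form.

\subsection{Normalising the queries}
Let $T$ be a rooted tree with more than one node in which every inner node $t$
has exactly two children, denoted by $t1$ and $t2$. A conjunctive query is
\emph{$k$-layered over $T$} if its variables are $x_{t,j}$, for $t\in T$ and
$j\in[k]$, and each atom is binary and joins two distinct variables that belong
to equal or adjacent nodes.
\pprob{$p$-Layered-MC}{A structure $\A$, a tree $T$, and a query $\varphi$ that
is $k$-layered over $T$}{$k$}{Decide whether $\A\models\varphi$}

\begin{lem}\label{lem:query}
$p$-\textsc{Layered-MC} is \XALP-hard, and its restriction to $k=1$ is
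\LOGCFL-hard.
\end{lem}

\begin{proof}
Given an instance of the problem in Fact~\ref{fact:tcmc}, let the universe be the
vertex set of the graph. For any two distinct variables $x_{t,j},x_{t',j'}$ of
equal or adjacent nodes, add an atom whose relation consists of the adjacent
pairs in $V_{t,j}\times V_{t',j'}$. Add leaves with unconstrained variables to
give the tree the required shape. This proves the first claim.

For the second, take a circuit as in Fact~\ref{fact:sac} together with an input.
Let $T$ be a complete binary tree whose height is positive, $O(\log n)$, and at
least the depth of the circuit. The universe is the set of gates. Join $x_{t,1}$
to $x_{ti,1}$ by the relation that contains $(g,g')$ if $g$ is a conjunction with
$i$th input $g'$, or $g$ is a disjunction with $g'$ among its inputs, or $g=g'$
is a literal. If $t$ is the root, require also that $g$ is the output gate. If
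$ti$ is a leaf, require that $g'$ is a true literal.

In a satisfying assignment every variable is assigned a true gate, by induction
from the leaves. Conversely, if the output gate is true, we obtain a satisfying
assignment by choosing true inputs from the root downwards.
\end{proof}

\subsection{Normalising the decompositions}
A move in a hypergraph may use any $w$ edges. We now show that we may instead
give each of $w$ guards its own supply of positions and forbid any pairs of
positions that we like.

\begin{defi}
A \emph{guard system} $\G$ with $w$ guards consists of
\begin{itemize}
\item a connected graph $G$ with vertex set $X\neq\emptyset$,
\item disjoint nonempty sets $U_1,\ldots,U_w$ of \emph{positions}, one for each
guard,
\item a possibly empty clique $\pi(u)$ of $G$ for each position $u$, and
\item a set of \emph{conflicts}, each a pair of positions of two different guards.
\end{itemize}
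A \emph{placement} is a set $p$ that contains exactly one position of each guard
and includes no conflict. It \emph{occupies} the set
$\pi(p):=\bigcup_{u\in p}\pi(u)$.
\end{defi}

A \emph{move} of $\G$ at a nonempty set $C\subseteq X$ is a placement $p$ that
occupies the boundary of $C$ in $G$ and at least one vertex of $C$. It leaves the
components of $C\setminus\pi(p)$ in $G$. The winning sets of $\G$ are defined
from these moves as before.

\begin{lem}[Guard Lemma]\label{lem:guard}
From a guard system $\G$ with $w$ guards one can compute in logarithmic space a
hypergraph $H$ with the following properties.
\begin{enumerate}
\item $\hw(H)\le w$ if and only if $X$ is winning in $\G$.
\item If $G$ has a tree decomposition in which each bag equals $\pi(p)$ for some
placement $p$, then $\hw(H)\le w$.
\item If $\ghw(H)\le w$, then $G$ has a tree decomposition in which each bag is
contained in $\pi(p)$ for some placement $p$.
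\end{enumerate}
\end{lem}

\begin{proof}
Take a set $Z_c$ of $2w+1$ new vertices for each guard $c$ and a new vertex
$z_\gamma$ for each conflict $\gamma$. Let $Z$ be the set of all new vertices and
$V:=X\cup Z$. The \emph{small} edges of $H$ are the edges of $G$ and all pairs
$\{z,v\}$ with $z\in Z$ and $v\in V\setminus\{z\}$. For each position $u\in U_c$
there is a \emph{large} edge
\[
e_u:=\pi(u)\cup Z_c\cup
\{z_\gamma\mid\gamma\text{ contains a position in }U_c\setminus\{u\}\}.
\]
Thus each vertex of $Z$ is adjacent to all other vertices, and on $X$ the
adjacency relation of $H$ is that of $G$. For a set $p$ of positions, put
$S_p:=\{e_u\mid u\in p\}$. We claim that
\begin{equation}\label{eq:cover}
\text{a set $S$ of at most $w$ edges covers $Z$}\iff
\text{$S=S_p$ for some placement $p$.}
\end{equation}
Indeed, the small edges in $S$ cover at most $2w$ vertices. So to cover $Z_c$,
the set $S$ must contain an edge $e_u$ with $u\in U_c$. Hence $S$ covers
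$Z_1,\ldots,Z_w$ if and only if $S=S_p$ for a set $p$ with one position of each
guard. Such a set $S_p$ misses $z_\gamma$ precisely when $\gamma\subseteq p$.
This proves \eqref{eq:cover}.

(1) The boundary in $H$ of a nonempty set $C\subseteq X$ consists of $Z$ and its
boundary in $G$. By \eqref{eq:cover}, the moves of $H$ at $C$ are the sets $S_p$
where $p$ is a move of $\G$ at $C$, and $S_p$ and $p$ leave the same sets. By
induction, $C$ is winning in $H$ if and only if it is winning in $\G$.

If $X$ is winning by a move $p$, then $V$ is winning by the move $S_p$.
Conversely, suppose that $V$ is winning. Let $C$ be a smallest winning set of $H$
that meets $Z$, and let $S$ be a move witnessing that $C$ is winning. We have
$V\setminus C=\partial C\subseteq\bigcup S$. If $S$ missed a vertex of $Z$, then
$C\setminus\bigcup S$ would be connected, and it would be a smaller winning set
that meets $Z$. Hence $S=S_p$ for a placement $p$, and all components of
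$C\setminus\bigcup S=X\setminus\pi(p)$ are winning. If $\pi(p)\ne\emptyset$, then
$p$ witnesses that $X$ is winning. Otherwise $X$ is itself such a component. Now
(1) follows from Fact~\ref{fact:game}.

(2) Replace each bag $\pi(p)$ by $Z\cup\pi(p)=\bigcup S_p$ and cover it by $S_p$.
Every edge of $H$ lies in the union of $Z$ and a clique of $G$, and hence in a
bag. Since each bag equals the union of its cover, the special condition holds
for any choice of the root.

(3) In a generalised hypertree decomposition of $H$ of width at most $w$, the
nodes whose bags contain $Z$ form a subtree. For every clique $Q$ of $G$, the set
$Z\cup Q$ is a clique of $H$, so it lies in a bag of this subtree. Intersecting
the bags of the subtree with $X$ therefore gives a tree decomposition of $G$. It
has the required property by \eqref{eq:cover}.
\end{proof}

\begin{rem}\label{rem:pad}
We can always add a guard that has a single position $u$, with $\pi(u)=\emptyset$
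and no conflicts. This increases $w$ by one and does not change which sets are
occupied by placements.
\end{rem}

\section{From queries to decompositions: the basic reduction}\label{sec:basic}
Fix an instance $(\A,T,\varphi)$ of $p$-\textsc{Layered-MC} with parameter $k$,
and let $D$ be the universe of $\A$. Let $s$ be a child of $t$. We say that
$(\bar d,\bar e)\in D^k\times D^k$ \emph{fits} $(t,s)$ if the assignment
$x_{t,j}\mapsto d_j$, $x_{s,j}\mapsto e_j$ satisfies all atoms over these $2k$
variables. At a leaf, every tuple in $D^k$ is \emph{good}. At an inner node $t$,
a tuple $\bar d$ is good if for each child $s$ there is a tuple $\bar e$, good at
$s$, such that $(\bar d,\bar e)$ fits $(t,s)$. The variables of each atom belong
to the ends of one edge of $T$, and so
\begin{equation}\label{eq:good}
\A\models\varphi\iff\text{some tuple is good at the root of $T$.}
\end{equation}

\subsection{The guard system}
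We construct a system with $2k$ guards. A value of a variable will be represented
by a vertex, called a \emph{token}, inside the set that remains to be won. Once a
token has been occupied it lies on the boundary of that set, and the next move
has to occupy it again. The tokens that were not chosen must be removed as well.
This is done by \emph{sweep} moves, which check no atoms. A small \emph{trap}
prevents the guards from using these moves to advance in the tree.

Take two disjoint copies of $T$. From now on, nodes are nodes of either copy. The
second copy will ensure that the guards cannot gain by starting in the middle of
the tree. The set $X$ consists of one vertex $o$ and, for each node $t$,
\begin{itemize}
\item two \emph{hubs} $h_t,g_t$ and two \emph{trap vertices} $b_t,c_t$,
\item a block of tokens $A^1_t:=\{a^1_{t,j,d}\mid j\in[k],\,d\in D\}$, and
\item if $t$ is an inner node, a second block
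$A^2_t:=\{a^2_{t,j,d}\mid j\in[k],\,d\in D\}$.
\end{itemize}
For $\bar d\in D^k$ let $A^i_t(\bar d):=\{a^i_{t,j,d_j}\mid j\in[k]\}$. Put
$K^1_t:=\{g_t\}$ and $K^2_t:=\{h_t,g_t\}$.

The guards are $(j,1)$ and $(j,2)$ for $j\in[k]$. The following table lists the
placements and the set that each guard occupies. Here $i\in\{1,2\}$ and $s=ti$.
The tuples $\bar d,\bar e$ range over $D^k$, except that in a pass
$(\bar d,\bar e)$ must fit $(t,s)$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\hline
placement & node $t$ & guard $(j,1)$ & guard $(j,2)$\\
\hline
$\textup{start}_t(\bar d)$ & root & $\{o,h_t\}$ & $\{a^1_{t,j,d_j}\}$\\
$\textup{fork}_t(\bar d)$ & inner & $\{h_t,g_t,a^2_{t,j,d_j}\}$ & $\{a^1_{t,j,d_j}\}$\\
$\textup{pass}^i_t(\bar d,\bar e)$ & inner & $K^i_t\cup\{h_s,a^i_{t,j,d_j}\}$ & $\{a^1_{s,j,e_j}\}$\\
$\textup{sweep}^i_t(\bar d)$ & inner & $K^i_t\cup\{h_s,a^i_{t,j,d_j}\}$ & $\{c_s\}$\\
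$\textup{leaf}_t$ & leaf & $\{h_t,g_t\}\cup A^1_t$ & $\emptyset$\\
$\textup{trap}_t$ & any & $\{h_t,b_t\}$ & $\emptyset$\\
$\textup{trap}'_t$ & any & $\{b_t,c_t\}$ & $\emptyset$\\
\hline
\end{tabular}
\end{center}
These placements can be described by conflicts. A position of a guard consists of
a \emph{type}, such as $\textup{pass}^i_t$, and the one value $d_j$ or $e_j$, if
any, that occurs in the entry of this guard. Two positions of different guards
are in conflict if their types differ, if they are fork positions of $(j,1)$ and
$(j,2)$ with different values, or if they are pass positions whose two values
violate an atom between the corresponding variables.

Let $G$ be the graph in which two vertices are adjacent if they lie in a common
entry of the table. It is connected. We record the neighbourhoods that matter.
For an inner node $t$, each token in $A^i_t$ has neighbourhood
$K^i_t\cup\{h_{ti}\}$. The neighbours of $b_t$ are $h_t$ and $c_t$, and the only
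neighbour of $c_t$ is $b_t$.

This defines a guard system $\G$. It has polynomially many positions and can be
computed from $(\A,T,\varphi)$ in logarithmic space.

\subsection{The winning sets}
Let $W_t$ be the set of all vertices that belong to $t$ or a descendant of $t$.
We define
\begin{align*}
C_t(\bar d)&:=W_t\setminus\big(\{h_t,b_t,c_t\}\cup A^1_t(\bar d)\big),\\
C^i_t(\bar d)&:=W_{ti}\cup\big(A^i_t\setminus A^i_t(\bar d)\big)
\qquad\text{for inner nodes $t$.}
\end{align*}
These sets and the sets $W_t$ are connected, and
\[
\partial C_t(\bar d)=\{h_t\}\cup A^1_t(\bar d),\qquad
\partial C^i_t(\bar d)=K^i_t\cup A^i_t(\bar d).
\]
We first deal with the small sets that are left along the way.

\begin{lem}\label{lem:small}
For every node $t$, the set $\{b_t,c_t\}$ is winning and the set $\{b_t\}$ is
not. If $a$ is a token of an inner node, then $\{a\}$ is winning.
\end{lem}

\begin{proof}
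At $\{b_t,c_t\}$ play $\textup{trap}_t$ and then $\textup{trap}'_t$. A move at
$\{b_t\}$ would have to occupy $h_t$, $b_t$, and $c_t$, and no placement does
so. At $\{a^i_{t,j,d}\}$ play $\textup{sweep}^i_t(\bar d)$ for any $\bar d$ with
$d_j=d$.
\end{proof}

\begin{lem}\label{lem:main}
$C_t(\bar d)$ is winning if and only if $\bar d$ is good at $t$.
\end{lem}

\begin{proof}
We use induction from the leaves. If $t$ is a leaf, then $\textup{leaf}_t$ is a
move at $C_t(\bar d)$ that leaves nothing. So let $t$ be an inner node. We say
that a placement \emph{enters} $t$ if it has type $\textup{start}_t$ or is a pass
from the parent of $t$ to $t$. The placements that occupy tokens of $A^i_t$ are
those of the types $\textup{fork}_t$, $\textup{pass}^i_t$, and
$\textup{sweep}^i_t$, and, if $i=1$, those that enter $t$. Each of them meets
$A^i_t$ in a set of the form $A^i_t(\bar d')$. So if it occupies $A^i_t(\bar d)$,
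then $\bar d'=\bar d$.

Consider a move at $C_t(\bar d)$. It occupies $h_t$ and $A^1_t(\bar d)$. It does
not have type $\textup{pass}^1_t$ or $\textup{sweep}^1_t$, because these miss
$h_t$. It does not enter $t$, because then it would occupy no vertex of
$C_t(\bar d)$. The only remaining placement is $\textup{fork}_t(\bar d)$. This is
a move, and it leaves exactly $C^1_t(\bar d)$ and $C^2_t(\bar d)$. Hence
$C_t(\bar d)$ is winning if and only if both these sets are.

Now consider a move at $C^i_t(\bar d)$, and let $s=ti$. The move occupies
$A^i_t(\bar d)$. It is not a fork and does not enter $t$, because then it would
occupy no vertex of $C^i_t(\bar d)$. This leaves two possibilities, both of which
are moves.
\begin{itemize}
\item $\textup{sweep}^i_t(\bar d)$ occupies $h_s$ and $c_s$. So it leaves the set
$\{b_s\}$, which is not winning.
\item $\textup{pass}^i_t(\bar d,\bar e)$, where $(\bar d,\bar e)$ fits $(t,s)$,
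leaves $C_s(\bar e)$, the set $\{b_s,c_s\}$, and the sets $\{a\}$ for
$a\in A^i_t\setminus A^i_t(\bar d)$.
\end{itemize}
By Lemma~\ref{lem:small}, $C^i_t(\bar d)$ is therefore winning if and only if
$C_s(\bar e)$ is winning for some $\bar e$ such that $(\bar d,\bar e)$ fits
$(t,s)$. The induction hypothesis completes the proof.
\end{proof}

\begin{prop}\label{pro:basic}
From an instance $(\A,T,\varphi)$ of $p$-\textsc{Layered-MC} with parameter $k$
and a number $w\ge2k$ in unary, one can compute in logarithmic space a hypergraph
$H$ such that
\[
\A\models\varphi\iff\hw(H)\le w.
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:guard}(1) and Remark~\ref{rem:pad}, it suffices to show that
$X$ is winning in $\G$ if and only if $\A\models\varphi$.

Let $r$ be one of the two roots. Since $\partial W_r=\{o\}$, the moves at $W_r$
are the placements $\textup{start}_r(\bar d)$. Such a move leaves $C_r(\bar d)$
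and $\{b_r,c_r\}$. By \eqref{eq:good} and Lemmas~\ref{lem:small} and
\ref{lem:main},
\begin{equation}\label{eq:root}
W_r\text{ is winning}\iff\A\models\varphi.
\end{equation}
Let $r'$ denote the other root. If $\A\models\varphi$, choose $\bar d$ good at
$r$. The move $\textup{start}_r(\bar d)$ at $X$ leaves $C_r(\bar d)$,
$\{b_r,c_r\}$, and $W_{r'}$, and all three are winning.

Conversely, suppose that $X$ is winning. Every placement misses $W_r$ or misses
$W_{r'}$. By symmetry, we may assume that the witnessing move at $X$ misses
$W_{r'}$. It leaves a connected winning set $C$ with
$W_{r'}\subseteq C\ne X$. Choose a smallest set $C$ with these properties, and
suppose that $C\ne W_{r'}$. Then $o\in C$, so $\partial C$ is a nonempty subset
of $W_r$. A move at $C$ therefore meets $W_r$ and misses $W_{r'}$. Thus the
witnessing move at $C$ leaves a smaller connected winning set that contains
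$W_{r'}$, a contradiction. Hence $W_{r'}$ is winning, and $\A\models\varphi$ by
\eqref{eq:root}.
\end{proof}

\subsection{The classification}
For the upper bound we use the algorithm of \cite{gls02}. We only need to check
that the size of its computation trees is bounded by a polynomial that does not
depend on the width.

\begin{lem}\label{lem:upper}
$p$-\textsc{Hypertree-Width} is in \XALP.
\end{lem}

\begin{proof}
We may assume that $w\le|E|$. An alternating machine follows the recursion in
Fact~\ref{fact:game}. At a set $C$ it guesses $S$, checks that $S$ is a move, and
branches universally over the sets that $S$ leaves. Since
$\partial C\subseteq\bigcup S$, each of these sets is a component of
$V\setminus\bigcup S$. It is stored as the pair of $S$ and its least vertex, in
$O(w\log n)$ bits. Membership in a set stored in this way is a question of
undirected connectivity. So by \cite{rei08} the work at one set takes polynomial
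time and $O(\log n)$ additional space.

In a computation tree, charge each visited set $C$ to a vertex of
$C\cap\bigcup S$. The sets left by the move are disjoint subsets of $C$ that avoid
this vertex. So no vertex is charged twice, at most $|V|$ sets are visited, and
the tree has size $n^{O(1)}$.
\end{proof}

We can now state the main result.

\begin{thm}\label{the:main}\mbox{}
\begin{enumerate}
\item For every fixed $w\ge2$, deciding whether $\hw(H)\le w$ is
\LOGCFL-complete under logspace reductions.
\item $p$-\textsc{Hypertree-Width} is \XALP-complete.
\end{enumerate}
\end{thm}

\begin{proof}
Membership is due to \cite{gls02} in (1) and is Lemma~\ref{lem:upper} in (2).
Hardness follows from Lemma~\ref{lem:query} and Proposition~\ref{pro:basic},
applied with $k=1$ in (1) and with $w=2k$ in (2).
\end{proof}

The conjecture of Pilipczuk and Wrochna \cite{pw18}, in the form given in
\cite{bgns21}, says that no \XNLP-hard problem can be solved simultaneously in
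time $n^{f(k)}$ and space $f(k)\,n^{O(1)}$ for a computable $f$.

\begin{cor}\mbox{}
\begin{enumerate}
\item Hypergraphs of hypertree width at most $2$ cannot be recognised in
logarithmic space unless $\textup{L}=\LOGCFL$.
\item $p$-\textsc{Hypertree-Width} is $\W t$-hard for all $t\ge1$.
\item If the conjecture of Pilipczuk and Wrochna holds, then no algorithm decides
$\hw(H)\le w$ in time $n^{f(w)}$ and space $f(w)\,n^{O(1)}$ for a computable $f$.
\end{enumerate}
\end{cor}

For fixed width, evaluating a query is \LOGCFL-complete \cite{gls02}, just like
recognition. The two problems also match when the width is the parameter.

\begin{cor}
Evaluating a conjunctive query that is given with a hypertree decomposition,
parameterized by the width of the decomposition, is equivalent to
$p$-\textsc{Hypertree-Width} under fpt-reductions.
\end{cor}

\begin{proof}
We check that evaluation is \XALP-complete. An alternating machine walks down the
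decomposition and branches universally over the children of each node. At a node
$t$ it guesses an assignment to $B_t$, represented by one tuple of the structure
for each edge in $\lambda_t$. It checks all atoms whose variables lie in $B_t$,
and agreement with the assignment at the parent.

For hardness, take a $k$-layered query and add a trivially true unary atom for
each variable. Let $B_t$ consist of the variables of $t$ and of its parent, and
cover it by their unary atoms. This is a hypertree decomposition of width $2k$,
so Lemma~\ref{lem:query} applies.
\end{proof}

\section{From queries to decompositions: an extension}
The reduction of Section~\ref{sec:basic} depends on the special condition. In a
generalised hypertree decomposition, an edge could cover a token or a trap vertex
without adding it to the bag. One may therefore hope that a relaxation of the
special condition gives a measure that is easier to compute. We rule this out by
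a second reduction.

We use an elementary property of triangulated polygons. By a \emph{face} we
always mean one of the triangles.

\begin{lem}\label{lem:arcs}
Given three disjoint arcs of the boundary of a triangulated polygon, at most one
face has a vertex in each arc.
\end{lem}

\begin{proof}
Let $xyz$ be such a face. Every other face lies beyond one of its sides, say
$xy$. Its vertices then lie on the boundary path from $x$ to $y$ that avoids $z$,
and this path misses the arc that contains $z$.
\end{proof}

\begin{prop}\label{pro:ext}
From an instance $(\A,T,\varphi)$ of $p$-\textsc{Layered-MC} with parameter $k$
and a number $w\ge3k$ in unary, one can compute in logarithmic space a hypergraph
$H$ such that $\hw(H)\le w$ if $\A\models\varphi$, and $\ghw(H)>w$ otherwise.
\end{prop}

\begin{proof}
We construct a system with $3k$ guards and apply Remark~\ref{rem:pad} and the
Guard Lemma.

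Identify the nodes of $T$ with $1,\ldots,N$ by an in-order traversal. The subtree
at $t$ is then an interval $\{l(t)+1,\ldots,r(t)-1\}$. The triangles
$\Delta_t:=\{l(t),t,r(t)\}$ triangulate the polygon with corners $0,\ldots,N+1$.
If $t$ is a child of $s$, then $\{l(t),r(t)\}$ is the diagonal between $\Delta_t$
and $\Delta_s$, and one of its ends is $s$.

Let $D$ be the universe of $\A$. Replace each corner $i$ by a path $V_i$ with one
vertex for each element of $D$, and join these paths through new vertices $q_i$
to form a cycle
\[
V_0\;q_0\;V_1\;q_1\;\ldots\;V_{N+1}\;q_{N+1}.
\]
Its \emph{segments} are the paths $P_i:=V_i\cup\{q_i\}\cup V_{i+1}$, with indices
modulo $N+2$. A set of three vertices is a \emph{local triple} if it lies in a
segment. It is a \emph{$t$-triple} if it has a vertex in $V_i$ for each
$i\in\Delta_t$.

The graph $G$ consists of $k$ copies of this cycle, called \emph{layers}, where
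for each $i$ the $k$ copies of $q_i$ are joined to form a clique $Q_i$. Each layer
has three guards. The positions of each of them are the local triples and the
$t$-triples of the layer, and the three guards occupy the first, second, and
third vertex of their triple, respectively. If $t$ has parent $s$, then a
$t$-triple of layer $j$ assigns values to $x_{t,j}$ and $x_{s,j}$ through its
vertices in $V_t$ and $V_s$. Two positions of different guards are in conflict if
they are different triples of one layer, or if they are $t$-triples, for the same
non-root $t$, whose values together violate an atom.

\medskip
Suppose that $\A\models\varphi$. In layer $j$, let $v_{i,j}\in V_i$ be the value
of $x_{i,j}$ in a satisfying assignment, chosen arbitrarily for $i=0,N+1$. Write
$q_{i,j}$ for the copy of $q_i$ in layer $j$. Start with the tree $T$ and the
bags $\{v_{i,j}\mid i\in\Delta_t,\,j\in[k]\}$. Each side $\{i,i+1\}$ of the
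polygon belongs to one triangle $\Delta_t$. Attach to this $t$ a new node with bag
\[
\{v_{i,j},\,q_{i,j},\,v_{i+1,j}\mid j\in[k]\}.
\]
For each layer $j$, consider the two subpaths $y_0,\ldots,y_m$ of $P_i$ that lead
from $v_{i,j}$ and from $v_{i+1,j}$ to $y_m=q_{i,j}$. For each of them, attach to
the new node a path of $m-1$ nodes. Along this path, layer $j$ runs through the
triples $\{y_{\ell-1},y_\ell,y_m\}$ for $\ell=1,\ldots,m-1$, and the other layers
keep their triples. The result is a tree decomposition of $G$ in which each bag
is the set occupied by a placement. So $\hw(H)\le w$ by
Lemma~\ref{lem:guard}(2).

\medskip
Now suppose that $\ghw(H)\le w$, and take a tree decomposition of $G$ as in
Lemma~\ref{lem:guard}(3). Let $G_j$ be the graph on layer $j$ in which two
vertices are adjacent if they share a bag. It is chordal, contains the cycle, and
has tree width at most $2$. Two crossing chords would give a $K_4$-minor, so
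$G_j$ is a triangulation of the cycle. Each face lies in a bag and hence is a
local triple or a $t$-triple for some $t$. In particular, all neighbours of $q_i$
in $G_j$ lie in $P_i$.

Fix a node $t$ of $T$ and put $l=l(t)$ and $r=r(t)$. Choose three nodes of the
decomposition whose bags contain $Q_l$, $Q_t$, and $Q_r$. Let $B$ be the bag at
their median, that is, at the node that lies on all three paths between them. In
layer $j$, the vertices $q_l,q_t,q_r$ divide the cycle into three closed arcs.
Each arc is connected and contains two of these vertices, so it meets $B$. For
$i\in\{l,t,r\}$, the closed arc opposite $q_i$ is disjoint from $P_i$, and
therefore $q_i\notin B$. Thus $B$ contains a vertex in the interior of each arc.
These three vertices form a face $F_{t,j}$ of $G_j$.

A segment meets the interiors of at most two of the arcs, so $F_{t,j}$ is a
$t'$-triple for some $t'$. Both $\Delta_{t'}$ and $\Delta_t$ have a corner in
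each of the cyclic intervals $(r,l]$, $(l,t]$, and $(t,r]$. So $t'=t$ by
Lemma~\ref{lem:arcs}. The same lemma, applied to $G_j$, shows that $F_{t,j}$ is
the only face of $G_j$ that is a $t$-triple. Moreover, $B$ is occupied by a
placement, and this placement must use $F_{t,j}$ in each layer $j$. Hence there
is no conflict among $F_{t,1},\ldots,F_{t,k}$.

Assign to $x_{t,j}$ the value given by the vertex of $F_{t,j}$ in $V_t$. Let $t$
be a child of $s$. The face $F_{s,j}$ has a side that joins $V_{l(t)}$ to
$V_{r(t)}$. Since $\{l(t),r(t)\}$ is a diagonal, no segment contains both ends of
this side. The side is therefore a chord, and the other face at this chord is an
$s$-triple or a $t$-triple. By uniqueness it is $F_{t,j}$. So $F_{t,j}$ and
$F_{s,j}$ have the same vertex in $V_s$.

Consequently the values that $F_{t,1},\ldots,F_{t,k}$ assign to the variables of
$t$ and $s$ agree with our assignment. As there is no conflict, they satisfy all
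atoms over these variables. This holds for every edge of $T$, so
$\A\models\varphi$.
\end{proof}

Together with Lemma~\ref{lem:query}, this gives:

\begin{thm}\label{the:ext}
Let $\mu$ be any function on hypergraphs with $\ghw(H)\le\mu(H)\le\hw(H)$ for all
$H$. Deciding whether $\mu(H)\le w$ is \LOGCFL-hard for every fixed $w\ge3$, and
\XALP-hard with parameter $w$.
\end{thm}

The theorem applies, for example, to component hypertree width \cite{gms09} and
to soft hypertree width \cite{lopsg25}.

\section{Conclusions}
Recognising hypertree width at most $w$ takes logarithmic space for $w=1$, is
\LOGCFL-complete for each larger $w$, and is \XALP-complete with parameter $w$.
The $\W2$-hardness of the problem reflects the difficulty of covering a single
bag. Our reductions show that making the bags fit together is as difficult as
evaluating a query along the whole tree.

We do not know whether Theorem~\ref{the:ext} also holds for $w=2$. Our second
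reduction needs three guards to hold a face of a triangulation, and our first
needs the special condition. This leaves room for a relaxation of hypertree width
whose width-$2$ instances are easier to recognise.

\end{document}
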